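\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{invariance}{Invariance Lemma}
\newtheorem*{trianglelemma}{Triangle Lemma}
\newtheorem*{degeneration}{Degeneration Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Diff}{\operatorname{Diff}(\mathbb{C},0)}

\title{Utmost rigidity of quadratic foliations on $\PP^2$\\ by degeneration to a triangle}
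\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study holomorphic foliations of degree two on $\PP^2$ that leave a line invariant. By a theorem of Ram\'irez, a generic such foliation is determined, up to affine equivalence, by the analytic conjugacy class of the holonomy group of that line. The original proof expands the holonomy to order six and ends with a computer calculation of resultants.

We give a short proof that can be checked by hand. The holonomy determines, up to scaling, the values of five weighted homogeneous polynomials in four coefficients of the foliation. Their common zeros are the logarithmic foliations attached to triangles. A degeneration argument shows that only their linear parts along these zeros need to be computed. The same argument treats foliations whose characteristic numbers differ by integers.
\end{abstract}

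\tableofcontents

\section{Introduction}

A polynomial vector field of degree $d$ on $\C^2$ with isolated zeros gives rise to a singular foliation of $\PP^2$. We write $\A_d$ for the class of such foliations for which the line at infinity is invariant. For $\F\in\A_d$, the regular part of that line is a leaf $\mathcal L_\F$. Its holonomy, read on a parametrized transversal, is a representation $\gamma\mapsto\Delta_\gamma$ of $\pi_1(\mathcal L_\F)$ in the group $\Diff$ of conformal germs. Two foliations are \emph{affine equivalent} if an affine automorphism of $\C^2$ takes one to the other.

\begin{definition}\label{def:conj}
The holonomy groups at infinity of $\F$ and $\Ft$ are \emph{analytically conjugate} if there are an orientation-preserving homeomorphism $H\colon\mathcal L_\F\to\mathcal L_{\Ft}$ and a germ $h\in\Diff$ with $h\circ\Delta_\gamma=\widetilde\Delta_{H_*\gamma}\circ h$ for every loop $\gamma$.
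\end{definition}

\subsection{Rigidity of polynomial foliations}

Ilyashenko \cite{Ily78} proved that a topological equivalence between generic polynomial foliations induces an analytic conjugacy of their holonomy groups. He deduced that two nearby generic foliations, conjugate by a homeomorphism close to the identity, are affine equivalent. His genericity conditions were relaxed in \cite{Shc84,Nak94,LNSS98}. In degree two, Ilyashenko and Moldavskis \cite{IM11} removed the closeness assumptions and showed that a generic topological class contains finitely many affine classes. Ram\'irez \cite{Ram14} showed that it contains only one, and that the holonomy group identifies it.

The proof in \cite{Ram14}, the only one we know, builds on Pyartli's work \cite{Pya00,Pya06}. It expresses two holonomy maps up to order six through iterated integrals, extracts four polynomial equations from the conjugacy, and solves them by computer elimination. The proof below computes a single first variation.

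\subsection{Statement of the theorem}

\begin{theorem}[Ram\'irez]\label{thm}
Let $\F\in\A_2$ be generic. Every $\Ft\in\A_2$ whose holonomy group at infinity is analytically conjugate to that of $\F$ is affine equivalent to $\F$.
\end{theorem}

No assumption is made on $\Ft$. Together with Ilyashenko's result quoted above, the theorem gives topological rigidity, as in \cite{Ram14}.

\begin{corollary}
For generic foliations in $\A_2$, topological equivalence and affine equivalence coincide.
\end{corollary}

\subsection{Genericity assumptions}

Let $\Lambda=\{n\in\Z^3: n_1+n_2+n_3=0\}$. In Subsection \ref{sub:deduce} we define a dense Zariski open set $\U_n\subset\A_2$ for each $n\in\Lambda$. We call $\F$ \emph{generic} if:
\begin{enumerate}
\item[(i)] it has three distinct singular points at infinity, and their characteristic numbers $\lambda_1,\lambda_2,\lambda_3$ lie outside $\frac13\Z\cup\frac14\Z\cup\frac15\Z$;
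\item[(ii)] $\F\in\U_0$;
\item[(iii)] $\F\in\U_n$ for every $n\ne0$.
\end{enumerate}
If corresponding singular points of $\F$ and $\Ft$ have equal characteristic numbers, only (i) and (ii) are used. These are the resonance condition of \cite{Ram14} and, as there, one Zariski open condition. The case of equal characteristic numbers is the one worked out in that paper.

\begin{remark}
The multipliers of the holonomy determine the characteristic numbers only modulo $\Z$. In \cite[Section 4]{Ram14} their equality is said to follow from the conjugacy and the non-solvability of the groups, but no argument is given, and we do not know one under those hypotheses. We prove the equality under condition (iii), which serves no other purpose. This condition defines a residual set of full measure. We do not prove that the set is open.
\end{remark}

\section{Structure of the work}

\subsection{Ideas behind the proof of Theorem \ref{thm}}

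Throughout, $\lambda\in\C^3$ satisfies $\lambda_1+\lambda_2+\lambda_3=1$. We call $\lambda$ \emph{non-resonant} if $k\lambda_i\notin\Z$ for all $i$ and $1\le k\le5$. This is the condition in (i), and it is preserved by adding an element of $\Lambda$.

We shall see that a foliation satisfying (i) is affine equivalent to the foliation $\F(\lambda,u)$ defined by a form
\begin{equation}\label{normal}
\omega=xy(x+y+a)\Big(\lambda_1\frac{dx}{x}+\lambda_2\frac{dy}{y}+\lambda_3\frac{dx+dy}{x+y+a}\Big)+b_0(y\,dx-x\,dy)+b_1\,dx+b_2\,dy,
\end{equation}
where $u=(a,b)=(a,b_0,b_1,b_2)\in\C^4$. Homotheties of $\C^2$ act on the parameters by
\[
t\cdot u=(ta,\;tb_0,\;t^2b_1,\;t^2b_2),\qquad t\in\C^*.
\]
For $b=0$ the foliation has the first integral $x^{\lambda_1}y^{\lambda_2}(x+y+a)^{\lambda_3}$. If moreover $a\neq0$, we call it a \emph{triangle}.

The holonomy determines, up to the action of $\C^*$, the value at $u$ of a polynomial map $m\colon\C^4\to\C^5$. We must show that $m$ is generically injective. For algebraic reasons it suffices to do so on one small open set, and we choose that set close to a triangle. Homogeneity forces any other point with the same image to be close to a triangle as well. There $m$ is governed by its linear part in $b$, which is easy to find.

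Several ingredients have antecedents. Lemma \ref{lem:int} is a variant of a lemma of Pyartli \cite{Pya00}, who also classified the quadratic foliations with commutative holonomy \cite{Pya00,Pya06}. Part (a) of the Triangle Lemma is a finite-order form of the relevant case of that classification. We prove it with a logarithmic form, an idea familiar from \cite{CLS92}. Linearizing the holonomy at an integrable foliation is the Poincar\'e--Pontryagin method, applied to Lotka--Volterra and logarithmic foliations in \cite{Zol94,Mov04}. What we add is the degeneration argument, which passes from this linearization to global uniqueness. No result of the papers just mentioned, or of \cite{Ram14}, is used in the proof of Theorem \ref{thm}.

\subsection{Three lemmas}

In the first two lemmas $\lambda$ is non-resonant, $n\in\Lambda$ and $\mu=\lambda+n$. We usually suppress $\lambda$ from the notation. On a first reading one may take $n=0$.

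\begin{invariance}
There is a polynomial map $m^n=(m^n_1,\dots,m^n_5)\colon\C^4\to\C^5$ with the following properties. Its coefficients are rational functions of $\lambda$, regular at non-resonant points, and $m^n_k(t\cdot u)=t^km^n_k(u)$. If one germ $h$ conjugates the holonomy of $\F(\lambda,u)$ to that of $\F(\mu,\tilde u)$ along every loop, then
\[
m^n(t\cdot\tilde u)=m^0(u)\qquad\text{for some }t\in\C^*.
\]
\end{invariance}

\begin{trianglelemma}
Suppose that $\mu_1,\mu_2,\mu_3$ are pairwise different. For the map $m^n$ constructed in the Invariance Lemma, the following hold.
\begin{enumerate}
\item[\rm(a)] If $m^n_1,\dots,m^n_4$ vanish at $(a,b)$, then $b=0$.
\item[\rm(b)] There are constants $G^n_k\neq0$ and a linear isomorphism $b\mapsto q^\mu_b$, from $\C^3$ onto the polynomials of degree at most two, such that
\[
m^n_k(1,b)=G^n_k\,q^\mu_b(k)+O(|b|^2),\qquad k=1,\dots,5.
\]
The constants satisfy
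\begin{equation}\label{Q}
Q_k:=\frac{G^n_k}{G^0_k}=(-1)^{kn_3}\prod_{i=1}^3\frac{\Gamma(k\mu_i-1)}{\Gamma(k\lambda_i-1)}.
\end{equation}
\end{enumerate}
\end{trianglelemma}

\begin{degeneration}
Fix $n\in\Lambda$. Let $Y_n\subset\C^6$ be the set of pairs $(\lambda,u)$ for which $m^n$ and $m^0$ are defined and the equation $m^n(\tilde u)=m^0(u)$ has a solution with $(n,\tilde u)\ne(0,u)$. Then $Y_n$ is not Zariski dense.
\end{degeneration}

\subsection{Deducing Theorem \ref{thm} from the lemmas}\label{sub:deduce}

The Zariski closure $\overline Y_n$ has dimension at most $5$. It is invariant under the action of $\C^*$, which is induced by affine maps. The affine group has dimension $6$, so the foliations affine equivalent to some $\F(\lambda,u)$ with $(\lambda,u)\in\overline Y_n$ form a constructible set of dimension at most $6+5-1=10$. Since $\dim\A_2=11$, the complement $\U_n$ of the closure of this set is Zariski open and dense.

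Let $\F$ be generic, and let $\Ft$, $H$, $h$ be as in Definition \ref{def:conj}. The homeomorphism $H$ matches the punctures of the two leaves, so $\Ft$ also has three singular points at infinity. Number them according to $H$, and let $\mu_i$ be their characteristic numbers. Comparing multipliers gives $e^{2\pi i\mu_j}=e^{2\pi i\lambda_j}$, so $\mu=\lambda+n$ with $n\in\Lambda$. By Proposition \ref{prop:normal} below we may assume $\F=\F(\lambda,u)$ and $\Ft=\F(\mu,\tilde u)$.

Now $H$ is an orientation-preserving homeomorphism of a three-punctured sphere that fixes each puncture. It is therefore isotopic to the identity \cite[Chapter 2]{FM12}. After composing $h$ with a holonomy map, we may assume that $H_*$ is the identity. The Invariance Lemma gives $m^n(t\cdot\tilde u)=m^0(u)$. Since $\F\in\U_n$, we have $(\lambda,u)\notin Y_n$. Hence $n=0$ and $t\cdot\tilde u=u$, so the foliations are affine equivalent. \qed

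\section{Definitions and normalizations}

\subsection{The affine normal form}

Write a polynomial form defining $\F\in\A_2$ as $\omega=\omega_2+\omega_1+\omega_0$, where $\omega_j$ has homogeneous coefficients of degree $j$. Let $E=x\partial_x+y\partial_y$. The cubic $\omega_2(E)$ is non-zero, and its zeros are the singular points at infinity. Suppose there are three of them, numbered in any order. After a linear change of variables and multiplication of $\omega$ by a constant, they are given in that order by $x=0$, $y=0$, $x+y=0$, and $\omega_2(E)=xy(x+y)$. The quadratic forms $\omega_2$ with this property make up an affine plane, parametrized by
\begin{equation}\label{top}
\omega_2=xy(x+y)\Big(\lambda_1\frac{dx}x+\lambda_2\frac{dy}y+\lambda_3\frac{dx+dy}{x+y}\Big),\qquad\lambda_1+\lambda_2+\lambda_3=1.
\end{equation}
The $\lambda_j$ are the characteristic numbers. The holonomy around the $j$-th point has multiplier $e^{2\pi i\lambda_j}$.

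For $c\in\C^3$ put $\ell_1=x+c_1$, $\ell_2=y+c_2$, $\ell_3=x+y+c_3$, and
\[
\Omega_c=\ell_1\ell_2\ell_3\sum_i\lambda_i\,\frac{d\ell_i}{\ell_i}.
\]

\begin{proposition}\label{prop:normal}
If no $\lambda_i$ equals $1$, a form with quadratic part \eqref{top} can be written in exactly one way as
\[
\omega=\Omega_c+b_0(y\,dx-x\,dy)+b_1\,dx+b_2\,dy.
\]
In particular, a translation brings it to the form \eqref{normal}.
\end{proposition}

\begin{proof}
The difference $\omega-\Omega_c$ has degree at most one. It has the required shape exactly when its value on $E$ has no quadratic part. The quadratic part of $\Omega_c(E)$ is
\[
(1-\lambda_1)c_1\,y(x+y)+(1-\lambda_2)c_2\,x(x+y)+(1-\lambda_3)c_3\,xy,
\]
and this equals $\omega_1(E)$ for exactly one $c$. Finally, translate so that $c_1=c_2=0$.
\end{proof}

\subsection{The equation near infinity}

Consider $\F(\mu,u)$ in the chart $z=1/(x+y)$, $w=x/(x+y)$. The leaf at infinity is $\{z=0,\ w\neq0,1\}$, and we read holonomy on the transversal $w=\frac12$. Put
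\[
A=\C\Big[w,\frac1w,\frac1{1-w}\Big],\quad \xi=\frac{dw}{w(1-w)},\quad \varphi_\mu=w^{\mu_1}(1-w)^{\mu_2},\quad \zeta=z(1+az)^{-\mu_3}.
\]
Then $x^{\mu_1}y^{\mu_2}(x+y+a)^{\mu_3}=\varphi_\mu/\zeta$. Substituting $x=w/z$ and $y=(1-w)/z$ gives
\[
\frac{\omega}{xy(x+y+a)}=\frac{d\varphi_\mu}{\varphi_\mu}-\frac{d\zeta}\zeta+f\,dw+g\,dz,
\]
where
\begin{equation}\label{fg}
f=\frac{b_0z+(b_1-b_2)z^2}{w(1-w)(1+az)},\qquad g=-\frac{z}{1+az}\Big(\frac{b_1}{1-w}+\frac{b_2}w\Big).
\end{equation}
Regarding $z$ as a function of $\zeta$, the equation of the foliation becomes
\begin{equation}\label{ode}
\frac{d\zeta}\zeta=\frac{d\varphi_\mu/\varphi_\mu+f\,dw}{1-g\,\zeta z'(\zeta)}=\frac{d\varphi_\mu}{\varphi_\mu}+\sum_{k\ge1}\eta_k\,\zeta^k,\qquad\eta_k\in A\,dw.
\end{equation}
Each $\eta_k$ is polynomial in $(\mu,u)$ and vanishes for $b=0$. It has weight $k$, meaning that it is multiplied by $t^k$ when $u$ is replaced by $t\cdot u$.

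\subsection{A lemma about integrals}

Let $\gamma$ be the Pochhammer loop, a commutator of simple loops around $0$ and $1$ based at $\frac12$. For $P,R\notin\Z$ we have the classical formula \cite[\S12.43]{WW}
\[
\int_\gamma w^P(1-w)^R\,\xi=(1-e^{2\pi iP})(1-e^{2\pi iR})\,B(P,R),
\]
where $B(P,R)=\Gamma(P)\Gamma(R)/\Gamma(P+R)$. For non-resonant $\lambda$ and $1\le k\le5$ it shows that $\int_\gamma\varphi_\lambda^k\,\xi\ne0$. We may thus define, for $\eta\in A\,dw$,
\begin{equation}\label{beta}
[\eta]^\lambda_k=\frac{\int_\gamma\varphi_\lambda^k\,\eta}{\int_\gamma\varphi_\lambda^k\,\xi},\qquad\text{so that}\qquad
\big[w^p(1-w)^r\xi\big]^\lambda_k=\frac{B(k\lambda_1+p,\,k\lambda_2+r)}{B(k\lambda_1,\,k\lambda_2)}
\end{equation}
for all integers $p,r$. For $\psi\in A$ let
\[
\nabla_k\psi=d\psi+k\psi\,\frac{d\varphi_\lambda}{\varphi_\lambda}=\varphi_\lambda^{-k}\,d(\varphi_\lambda^k\psi).
\]
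Since $\varphi_\lambda$ returns to its initial branch along $\gamma$, we have $[\nabla_k\psi]^\lambda_k=0$.

\begin{lemma}\label{lem:int}
Every $\eta\in A\,dw$ can be written as $\eta=[\eta]_k^\lambda\,\xi+\nabla_k\psi$ with a unique $\psi\in A$. Both $[\eta]^\lambda_k$ and $\psi$ are linear in $\eta$ and rational in $\lambda$, with no poles at non-resonant points.
\end{lemma}

\begin{proof}
Let $e=w^p(1-w)^r$, $P=k\lambda_1+p$ and $R=k\lambda_2+r$. Then $\nabla_ke=\big(P(1-w)-Rw\big)e\,\xi$. Modulo the image of $\nabla_k$ we get
\[
(P+R)\,w\,e\,\xi\equiv P\,e\,\xi,\qquad (P+R)(1-w)\,e\,\xi\equiv R\,e\,\xi.
\]
None of $P$, $R$, $P+R$ is zero. Finitely many of these steps therefore reduce any $e\,\xi$ to a multiple of $\xi$, and the forms $e\,\xi$ span $A\,dw$. Applying $[\,\cdot\,]^\lambda_k$ identifies the multiple. Uniqueness holds because $\varphi_\lambda^{-k}\notin A$.
\end{proof}

\section{Proof of the Invariance Lemma}

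\subsection{Construction of the polynomials}

In \eqref{ode} substitute $\zeta=\chi Z$, where $\chi=\varphi_\mu/\varphi_\lambda=w^{n_1}(1-w)^{n_2}$. The equation becomes
\[
\frac{dZ}Z=\frac{d\varphi_\lambda}{\varphi_\lambda}+\sum_{k\ge1}\theta_kZ^k,\qquad\theta_k=\chi^k\eta_k.
\]
Taking $Z\exp(-\psi Z^k)$ as the new variable, with $\psi\in A$, leaves $\theta_1,\dots,\theta_{k-1}$ unchanged and replaces $\theta_k$ by $\theta_k-\nabla_k\psi$. The later coefficients change by polynomial expressions that are at least quadratic in $\psi$, $\nabla_k\psi$ and the $\theta_j$. We do this for $k=1,\dots,5$ in turn, taking $\psi$ from Lemma \ref{lem:int}. The result is
\begin{equation}\label{reduced}
\frac{dZ}Z=\frac{d\varphi_\lambda}{\varphi_\lambda}+\sum_{k=1}^5m^n_k(u)\,Z^k\,\xi+O(Z^6)\,dw,
\end{equation}
which defines $m^n$. By induction, the $k$-th function $\psi$ and the coefficient $m^n_k$ are polynomials of weight $k$ in $u$ that vanish for $b=0$. They are rational in $\lambda$ and regular at non-resonant points. The quadratic terms above are therefore $O(|b|^2)$, and \eqref{beta} gives
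\begin{equation}\label{first}
m^n_k=[\chi^k\eta_k]^\lambda_k+O(|b|^2)=\frac{B(k\mu_1,k\mu_2)}{B(k\lambda_1,k\lambda_2)}\,[\eta_k]^\mu_k+O(|b|^2).
\end{equation}

\subsection{Comparison of the holonomies}

Bring $\F(\lambda,u)$ and $\F(\mu,\tilde u)$ to the form \eqref{reduced}, with coefficients $m_k=m^0_k(u)$ and $\tilde m_k=m_k^n(\tilde u)$. The changes of variable only conjugate the holonomy, so we still have $h\circ\Delta_\sigma=\widetilde\Delta_\sigma\circ h$ for some germ $h$ and all loops $\sigma$. Rescaling $Z$ in the second equation replaces $\tilde m_k$ by $t^k\tilde m_k=m^n_k(t\cdot\tilde u)$, and we use this to arrange $h'(0)=1$. It remains to show that now $\tilde m_k=m_k$ for all $k\le5$.

Suppose not, and let $k$ be the first index with $\delta=\tilde m_k-m_k\ne0$. Let $Z$ and $\tilde Z$ be the solutions of the two equations with value $s$ at $w=\frac12$. Along any path, $\tilde Z=Z+O(s^{k+1})$ and $Z=s\,\varphi_\lambda/\varphi_\lambda(\frac12)+O(s^2)$. Subtracting the equations gives $d\log(\tilde Z/Z)=\delta Z^k\xi+O(s^{k+1})$. Integrating along $\gamma$, we obtain
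\begin{equation}\label{differ}
\widetilde\Delta_\gamma(s)=\Delta_\gamma(s)+C\delta s^{k+1}+O(s^{k+2}),\qquad C=\varphi_\lambda(\tfrac12)^{-k}\int_\gamma\varphi_\lambda^k\,\xi\neq0.
\end{equation}

On the other hand, the two holonomies around $w=0$ agree modulo $s^{k+1}$. So $h$ commutes, modulo $s^{k+1}$, with a germ of multiplier $\nu=e^{2\pi i\lambda_1}$. If $h=s+cs^{j+1}+\cdots$ with $1\le j<k$, this gives $c(\nu^{j+1}-\nu)=0$, whence $c=0$. Thus $h=s+O(s^{k+1})$. Such a germ commutes modulo $s^{k+2}$ with every germ tangent to the identity, in particular with $\Delta_\gamma$. Hence $\widetilde\Delta_\gamma=\Delta_\gamma+O(s^{k+2})$, contradicting \eqref{differ}. \qed

\section{Proof of the Triangle Lemma}

In this section $\omega$ is the form \eqref{normal} with $\mu$ in place of $\lambda$.

\subsection{The common zeros}

Assume $m^n_1=\dots=m^n_4=0$. We first find a cubic polynomial $V$ such that $\omega/V$ is closed. By \eqref{reduced},
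\[
\omega=W\big(d\log(\varphi_\lambda/Z)+O(z^5)\,dw\big),\qquad W=w(1-w)z^{-3}\big(1+O(z)\big),
\]
where $W$ is a Laurent series in $z$ with coefficients in $A$. In the variables $x,y$ this means $W=W_3+W_2+\cdots$, where $W_3=xy(x+y)$ and $W_j$ is a homogeneous rational function of degree $j$ with poles only on $xy(x+y)=0$. Since $dz\wedge dw=z^3\,dx\wedge dy$,
\begin{equation}\label{closed}
W\,d\omega-dW\wedge\omega=W^2\,d(\omega/W)=O(z)\,dx\wedge dy.
\end{equation}
So the homogeneous components of non-negative degree on the left vanish.

We claim that $W_j$ is a polynomial for $j=2,1,0,-1$. Suppose this is known for larger indices. The component of degree $j+1$ of \eqref{closed} then shows that $W_j\,d\omega_2-dW_j\wedge\omega_2$ is polynomial. Suppose $W_j$ has a pole along $x=0$, with leading term $c\,x^{-p}y^{j+p}$, $p\ge1$. We have
\[
\omega_2=\big(\mu_1y^2+O(x)\big)dx+\big((1-\mu_1)xy+O(x^2)\big)dy.
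\]
The leading term of $W_j\,d\omega_2-dW_j\wedge\omega_2$ is therefore
\[
c\,\big(1+p-(3-j)\mu_1\big)\,x^{-p}y^{j+p+1}\,dx\wedge dy.
\]
It is non-zero by non-resonance, a contradiction. The three lines play symmetric roles in \eqref{top}, so the claim follows.

In particular $W_{-1}=0$. For the cubic $V=W_3+W_2+W_1+W_0$, the polynomial form $V\,d\omega-dV\wedge\omega$ differs from \eqref{closed} only in negative degrees. Hence it is zero, and $\omega/V$ is closed.

The leading part of $V$ is square-free, so the irreducible factors $V_i$ of $V$ are simple. A closed form with a simple pole along $V_i=0$ has a constant residue $\rho_i$ there. Thus $\omega/V-\sum\rho_i\,dV_i/V_i$ is polynomial. Its product with the cubic $V$ has degree at most two, so it vanishes:
\[
\omega=V\sum_i\rho_i\,\frac{dV_i}{V_i}.
\]
Compare leading parts with \eqref{top}. If the $j$-th of the linear forms $x$, $y$, $x+y$ divides the leading part of $V_i$, then $\mu_j=\rho_i$. As the $\mu_j$ are different, every $V_i$ is linear, and $\omega=\Omega_c$ for some $c$. The uniqueness in Proposition \ref{prop:normal} gives $b=0$. This proves (a).

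\subsection{The linear part}

Put $a=1$ and work modulo $O(|b|^2)$. In view of \eqref{first}, we need $[\eta_k]=[\eta_k]^\mu_k$. By \eqref{ode},
\[
\sum_k\eta_k\zeta^k=f\,dw+g\,\zeta z'(\zeta)\,\frac{d\varphi_\mu}{\varphi_\mu}.
\]
Extract the coefficient of $\zeta^k$ by a residue at $z=0$, with $w$ fixed, and integrate the first term by parts:
\[
k\eta_k=\Res\big(\zeta^{-k}f_z\,dz\big)\,dw+k\psi\,\frac{d\varphi_\mu}{\varphi_\mu},\qquad\psi=\Res\big(\zeta^{-k}g\,dz\big)\in A.
\]
Since $[\,d\psi+k\psi\,d\varphi_\mu/\varphi_\mu\,]=0$, it follows that
\[
k[\eta_k]=\Big[\Res\big(\zeta^{-k}(f_z-g_w)\,dz\big)\,dw\Big].
\]
Here $\zeta^{-k}=z^{-k}(1+z)^{k\mu_3}$, and \eqref{fg} gives
\[
(f_z-g_w)\,dw=\Big(\frac{b_0+(b_1-b_2)z}{(1+z)^2}+\frac z{1+z}\Big(\frac{b_1}{1-w}-\frac{b_2}w\Big)\Big)\,\xi.
\]
By \eqref{beta},
\[
\Big[\frac{\xi}{w}\Big]=\frac{k-1-k\mu_3}{k\mu_1-1},\qquad \Big[\frac{\xi}{1-w}\Big]=\frac{k-1-k\mu_3}{k\mu_2-1}.
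\]
With the convention that a binomial coefficient with lower index $-1$ is zero, we obtain
\begin{align*}
k[\eta_k]&=b_0\binom{k\mu_3-2}{k-1}+(b_1-b_2)\binom{k\mu_3-2}{k-2}+\binom{k\mu_3-1}{k-2}\Big[\frac{b_1\,\xi}{1-w}-\frac{b_2\,\xi}{w}\Big]\\
&=\binom{k\mu_3-1}{k-1}\Big(\frac{k(\mu_3-1)b_0}{k\mu_3-1}+(k-1)\Big(\frac{b_1-b_2}{k\mu_3-1}-\frac{b_1}{k\mu_2-1}+\frac{b_2}{k\mu_1-1}\Big)\Big).
\end{align*}
Taking a common denominator and using \eqref{first}, we get the expansion in (b) with
\begin{align*}
q^\mu_b(k)&=(\mu_3-1)b_0(k\mu_1-1)(k\mu_2-1)\\
&\qquad+(k-1)\big((\mu_2-\mu_3)b_1(k\mu_1-1)+(\mu_3-\mu_1)b_2(k\mu_2-1)\big),\\
G^n_k&=\frac{B(k\mu_1,k\mu_2)}{B(k\lambda_1,k\lambda_2)}\binom{k\mu_3-1}{k-1}\prod_{i}\frac1{k\mu_i-1}
=\frac{\sin\pi k(1-\mu_3)\;\prod_i\Gamma(k\mu_i-1)}{\pi\,(k-1)!\;B(k\lambda_1,k\lambda_2)}.
\end{align*}
The last equality is Euler's reflection formula. It shows that $G^n_k\ne0$ and gives \eqref{Q}.

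Finally, suppose that the polynomial $q^\mu_b$ is zero. Setting $k=1$ gives $b_0=0$. Then $b_1=b_2=0$, because the $\mu_i$ are different and so $k\mu_1-1$ and $k\mu_2-1$ are linearly independent. Hence $b\mapsto q_b^\mu$ is an isomorphism, which proves (b). \qed

\section{Proof of the Degeneration Lemma}

\subsection{Choice of the characteristic numbers}

By Chevalley's theorem $Y_n$ is constructible. Suppose that it is Zariski dense, so that it contains a non-empty Zariski open set. We may then fix $\lambda$ such that:
\begin{itemize}
\item the set $Y=\{u:(\lambda,u)\in Y_n\}$ is dense in $\C^4$ in the usual topology;
\item $\lambda$ is non-resonant, and each of $\lambda$ and $\mu=\lambda+n$ has pairwise different entries;
\item if $n\neq0$, then $Q_1Q_5^3\ne Q_4^4$.
\end{itemize}
To justify the last requirement, note that by \eqref{Q} the function $Q_k$ is, up to sign, a product of factors $(k\lambda_i+j)^{\pm1}$. For each $i$ the index $j$ runs over $k|n_i|$ consecutive integers. If $n_i\neq0$, then $Q_5$ has a zero or a pole along a line $5\lambda_i+j=0$ with $5\nmid j$, whereas $Q_1$ and $Q_4$ do not. So $Q_1Q_5^3=Q_4^4$ is not an identity.

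\subsection{Approaching a triangle}

Choose $\beta\in\C^3$ with $q^\lambda_\beta(k)=(k-2)(k-3)$, and let $\varepsilon_j=1/j$. Since $Y$ is dense and $\C^*$-invariant, it contains points
\[
u_j=(1,\varepsilon_j\beta_j),\qquad\beta_j\to\beta.
\]
Take $\tilde u_j$ with $m^n(\tilde u_j)=m^0(u_j)$ and $(n,\tilde u_j)\ne(0,u_j)$. By part (b) of the Triangle Lemma,
\begin{equation}\label{limit}
\frac{m^n_k(\tilde u_j)}{\varepsilon_j}\longrightarrow G^0_k\,(k-2)(k-3),\qquad k=1,\dots,5.
\end{equation}
The limit is non-zero for $k=1,4,5$. We pass to subsequences freely in what follows.

\medskip
\noindent\emph{Step 1: up to scaling, $\tilde u_j$ also tends to a triangle.}
Write $\tilde u_j=t_j\cdot v_j$ with $|v_j|=1$ and $v_j\to v$. Suppose that $m^n_l(v)\ne0$ for some $l\le4$. Then $t_j^l/\varepsilon_j$ is bounded by \eqref{limit}. Hence $t_j\to0$ and $t_j^5/\varepsilon_j\to0$, which contradicts \eqref{limit} for $k=5$. By part (a) of the Triangle Lemma, $v=(a,0)$, and $a\ne0$ because $|v|=1$.

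After changing $t_j$, we can therefore write
\[
\tilde u_j=t_j\cdot(1,\varepsilon_jc_j\beta'_j),\qquad \varepsilon_jc_j\to0,\quad|\beta'_j|=1,\quad\beta'_j\to\beta'.
\]
By part (b), the limit \eqref{limit} now reads
\begin{equation}\label{limit2}
c_jt_j^k\,\big(G^n_k\,q^\mu_{\beta'}(k)+o(1)\big)\longrightarrow G^0_k\,(k-2)(k-3).
\end{equation}

\medskip
\noindent\emph{Step 2: the scales converge.}
The cases $k=1$ and $k=5$ of \eqref{limit2} show that $|c_jt_j|$ and $|c_jt_j^5|$ are bounded away from zero. So is each $|c_jt_j^k|$, which lies between them. The non-zero polynomial $q^\mu_{\beta'}$ has at most two roots. Thus for at least three values of $k$ the sequence $c_jt_j^k$ is also bounded above. Taking quotients, we may assume that $t_j\to t\neq0$ and $c_j\to c\ne0$.

\medskip
\noindent\emph{Step 3: the two limits coincide.}
Put $\tilde\beta=c\beta'$. In the limit, \eqref{limit2} gives
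\[
t^k\,Q_k\,q^\mu_{\tilde\beta}(k)=(k-2)(k-3),\qquad k=1,\dots,5.
\]
So $q^\mu_{\tilde\beta}$ vanishes at $2$ and $3$, and equals $\kappa(k-2)(k-3)$ for some constant $\kappa$. The other three equations become
\[
\kappa\,t\,Q_1=\kappa\,t^4Q_4=\kappa\,t^5Q_5=1.
\]
They imply $Q_1Q_5^3=Q_4^4$, so $n=0$ by the choice of $\lambda$. Then every $Q_k$ is $1$, whence $t=\kappa=1$ and $\tilde\beta=\beta$.

\medskip
\noindent\emph{Step 4: the two sequences coincide.}
Since $m^0_k(1,0)=0$, the functions
\[
\Psi_k(\varepsilon,t,b)=t^k\,m^0_k(1,\varepsilon b)/\varepsilon
\]
are polynomials, with $\Psi_k(0,t,b)=G^0_k\,t^kq^\lambda_b(k)$. Their differential with respect to $(t,b)$ at the point $(0,1,\beta)$ is
\[
(\dot t,\dot b)\longmapsto\Big(G^0_k\,\big(\dot t\,k(k-2)(k-3)+q^\lambda_{\dot b}(k)\big)\Big)_{k=1,\dots,5}.
\]
A polynomial of degree at most three with five roots is zero, so this differential is injective. Hence the map $(\varepsilon,\Psi_1,\dots,\Psi_5)$ is an immersion at $(0,1,\beta)$, and is injective near that point.

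This map takes equal values at $(\varepsilon_j,t_j,c_j\beta'_j)$ and $(\varepsilon_j,1,\beta_j)$. By Step 3 both sequences tend to $(0,1,\beta)$. Therefore $\tilde u_j=u_j$ for large $j$. As $n=0$, this contradicts the choice of $\tilde u_j$. The Degeneration Lemma is proved, and with it Theorem \ref{thm}. \qed

\end{document}
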